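\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Bfr}{\mathfrak{B}}
\newcommand{\Tube}{\mathbf{T}}
\newcommand{\Ccal}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The signature formula for parametrized surfaces]
{A cobordism proof of the signature formula for parametrized surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S25, 32S50; Secondary 32S55}
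\keywords{Milnor fiber, signature, map germs, cobordism, Novikov additivity}

\begin{document}

\begin{abstract}
Gim\'enez Conejero and Pint\'er used immersion theory to find the signature of
the Milnor fiber of the image of a finitely determined germ from $\C^2$ to
$\C^3$. We give a short proof of their formula. An explicit cobordism between
the normalization of the surface and its smoothing reduces it to the cross-cap
and the triple point, where it is checked by hand. The proof also covers
multigerms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of the result}
We give an elementary proof of the following theorem. When $S$ is one point it
is the main result of Gim\'enez Conejero and Pint\'er \cite[Theorem 1.1]{GP}.

\begin{theorem}[see Theorem \ref{thm:main}]\label{th:intro}
Let $S\subset\C^2$ be finite and let $f:(\C^2,S)\to(\C^3,0)$ be a finitely
determined holomorphic germ. The Milnor fiber $F_f$ of its image has signature
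\[
\sigma(F_f)=\sigma(X)+T(f)-C(f).
\]
\end{theorem}

Here $T(f)$ and $C(f)$ count the triple values and the cross-caps of a stable
deformation of $f$. The $4$-manifold $X$ is the one introduced in \cite{GP}. It
is made from the source of $f$ by attaching one piece for each branch of the
curve of double values, see Section \ref{ss:X}.

The proof rests on one observation. Let $g$ be the equation of a surface, and
attach to $g^{-1}([0,\delta])$ the mapping cylinder of the normalization of
$g^{-1}(0)$. \emph{Along a curve of transverse double points, the result is a
manifold.} Indeed, in a transverse slice one sees the cone over an annulus, with
the annulus capped off by two discs. Over the Milnor sphere this construction
recovers $X$. Over the Milnor ball, after deforming $f$, it gives a cobordism
away from the cross-caps and the triple values. Hence $\sigma(F_f)-\sigma(X)$ is
a sum of contributions from these points, which turn out to be $-1$ and $+1$.

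\subsection{The context of the result}
The proof in \cite{GP}, the only earlier one we know, computes a regular homotopy
invariant of $\partial F_f\subset\Sbb^5$ in two ways, by the formula of Ekholm,
Sz\H{u}cs, Saeki and Takase \cite{ES,SST}. It requires a $C^\infty$-stable map
$X\to B^6$, an isotopy between its boundary and $\partial F_f$, and the linking
numbers of its singular curves, some of which come from \cite{NP15}. None of
this is needed below. Besides the existence of stable deformations and standard
differential topology, we use only the additivity and the cobordism invariance
of the signature. From \cite{GP} the proof takes only the definition of $X$,
which comes from the description of $\partial F_f$ by N\'emethi and Pint\'er
\cite{NP18}.

Several of the ideas have precedents. Studying a Milnor fiber by deforming the
singularity and localizing at the special points of the singular curve is a
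method of Siersma; see \cite{Sie}, and \cite{FPS} for the present germs. The
cobordism is a variant of the one that Gompf associates with a connected sum
along a submanifold of codimension two \cite[Section 1]{Gom}. We define it
directly from the equation, which makes it compatible with restriction to a
boundary. An argument by additivity is considered in \cite[Section 5.3]{GP},
where the decomposition is credited to an early version of \cite{FPS}. It is set
aside there because the Milnor fiber of a triple point has signature $0$ rather
than $1$. The point of the present paper is that the quantity which adds up is
the difference $\sigma(F_f)-\sigma(X)$. The signatures for the cross-cap and the
triple point also appear in \cite{GP}; we compute them independently.

\subsection{Structure of the article}
Section \ref{s:prel} fixes the notation and defines $X$. Section \ref{s:cob}
contains the cobordism and the two local computations, and Section \ref{s:main}
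the proof of the theorem. Section \ref{s:ex}, which is not needed for the proof,
concerns the evaluation of $\sigma(X)$ and corrects a sign in the intersection
matrix given in \cite{GP}.

\section{Preliminaries}\label{s:prel}

\subsection{Map germs and their equations}\label{ss:germs}
We use the following standard facts about a finitely determined germ
$f:(\C^2,S)\to(\C^3,0)$, see \cite[Theorem 4.5 and Section 5.5]{MNB}. The germ is
finite, and away from $S$ it is an immersion with at worst transverse double
points. It has an unfolding $(f_s,s)$ such that $f_s$ is stable for small
$s\neq0$. This means that every point of the image of $f_s$ is a regular simple
value, a transverse double value, a cross-cap or a transverse triple value.
There are $C(f)$ points of the third kind and $T(f)$ of the fourth. In suitable
holomorphic coordinates at such a point, a given reduced equation of the image
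is, respectively,
\begin{equation}\label{eq:forms}
x,\qquad xy,\qquad z^2-x^2y,\qquad xyz,
\end{equation}
and $f_s$ is the normalization of its zero set. (A unit factor $u$ is removed by
multiplying $x$ by $u$ or, in the third case, $x$ and $z$ by $\sqrt u$.)

Let $g$ be a reduced equation of the image of $f$, and let $B$ be a Milnor ball.
Its boundary $\Sbb^5$ is transverse to the sheets of the image and to the double
curve, and $\Bfr=f^{-1}(B)$ is a disjoint union of $4$-balls, cf.\
\cite[Section 2.1]{NP18}. The Milnor fiber is $F_f=g^{-1}(\delta)\cap B$ for
small $\delta>0$, with its complex orientation. The polynomials \eqref{eq:forms}
are weighted homogeneous, so for them $B$ may have any radius.

\subsection{The manifold $X$}\label{ss:X}
The double values in $\Sbb^5$ form finitely many circles. A circle is
\emph{twisted} if going around it exchanges the two sheets, and \emph{untwisted}
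otherwise. Let $\Delta\subset\C$ be a closed disc about $0$ of small radius
$r<1$.

\begin{lemma}[cf.\ {\cite[Section 4.2]{NP18}}]\label{lem:tube}
Each circle has a neighborhood in $\Sbb^5$ which is a bundle over it with fiber
$\Delta^2$, such that $g=xy$ in the fiber coordinates $(x,y)$. The monodromy is
the identity in the untwisted case and $(x,y)\mapsto(y,x)$ in the twisted case.
\end{lemma}

\begin{proof}
Locally $g$ is the product of equations of the two sheets. In the untwisted case
the local equations of one sheet define a complex line bundle near the circle.
This bundle is trivial, so the sheet has a global equation $x$, and we put
$y=g/x$. In the twisted case do this on the double cover, with deck
transformation $\iota$. Then $g=u\,x\,\iota^*x$ with $u$ invariant and nowhere
zero. So $u$ has even winding number, and $u=v^2$ with $\iota^*v=\pm v$.
Replacing $x$ by $vx$ or by $\sqrt{-1}\,vx$, we get $g=xy$ with $y=\iota^*x$. In
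both cases $x$, $y$ and a retraction onto the circle are coordinates near it.
\end{proof}

Let $\Tube$ be the union of these neighborhoods, and let $E$ be the closure of
$\partial\Bfr\setminus f^{-1}(\Tube)$. Let $Z$ be the bundle over the same
circles with fiber $\Delta\times[-1,1]$, whose monodromy is the identity over
untwisted circles and $(w,t)\mapsto(\bar w,-t)$ over twisted ones. The solid tori
$f^{-1}(\Tube)\subset\partial\Bfr$ consist of the sheets $\{y=0\}$ and $\{x=0\}$,
taken apart. Then
\[
X=\Bfr\cup Z,
\]
where the ends of each fiber of $Z$ are glued to the two sheets by
\begin{equation}\label{eq:glue}
(w,1)\longmapsto(x,y)=(w,0),\qquad (w,-1)\longmapsto(x,y)=(0,\bar w).
\end{equation}
We orient $X$ by the complex orientation of $\Bfr$.

This is the manifold of \cite[Section 3.2]{GP}, written in coordinates. To see
this, note that $\partial F_f\cap\Tube$ is a bundle of annuli $\{xy=\delta\}$.
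Each annulus is ruled by the arcs of constant $\arg x$, which join
$(w,\delta/w)$ to $(\delta/\bar w,\bar w)$ for $|w|=r$. This identifies it with
$\partial\Delta\times[-1,1]$. The rest of $\partial F_f$ is identified with $E$
by letting $\delta$ tend to $0$, which moves the ends of the arc to $(w,0)$ and
$(0,\bar w)$. Thus \eqref{eq:glue} extends over the solid tori the gluing in the
surgery description of $\partial F_f$ from \cite[Section 4.1]{NP18}, and this is
how $X$ is defined in \cite{GP}.

\subsection{Signatures}
The signature $\sigma(M)$ of a compact oriented $4$-manifold is that of the
intersection form on $H_2(M;\R)$. We use two classical properties. Both follow
from Poincar\'e--Lefschetz duality, so they hold for topological manifolds.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If two such manifolds are glued along a union of boundary
components, compatibly with the orientations, their signatures add (Novikov; see
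\cite[Proposition 7.1]{AS} and \cite[p.~269]{Wal}).
\item\label{S2} The boundary of a compact oriented $5$-manifold has signature
zero \cite{Tho}.
\end{enumerate}

\section{A cobordism between the normalization and the smoothing}\label{s:cob}

\subsection{The transverse model}
Let $0<\delta<r^2$. Take the set $\{(x,y)\in\Delta^2: xy\in[0,\delta]\}$ and
attach a collar $\Delta\times[-1,0]$, along $\Delta\times\{0\}$, to each of the
discs $\{y=0\}$ and $\{x=0\}$. Call the result $Q$.

\begin{lemma}\label{lem:model}
There is a homeomorphism $Q\to\Delta\times[-1,1]$ which takes the origin to
$(0,0)$, maps the free ends of the collars by $x\mapsto(x,1)$ and
$y\mapsto(\bar y,-1)$, and turns the exchange of $x$ and $y$ into
$(w,t)\mapsto(\bar w,-t)$.
\end{lemma}

\begin{proof}
For $(x,y)\in\Delta^2$ with $xy$ real and nonnegative, put
\[
t=|x|-|y|,\qquad
w=\begin{cases}x&\text{if }|x|\geq|y|,\\ \bar y&\text{if }|x|\leq|y|.\end{cases}
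\]
Since $x$ and $\bar y$ lie on a common ray, this is well defined, and it is a
bijection onto $\{|t|\leq|w|\leq r\}$. Moreover $xy=|w|(|w|-|t|)$. Map the two
collars onto $\{|w|\leq t\leq1\}$ and $\{-1\leq t\leq-|w|\}$ by
\[
(x,\tau)\mapsto\big(x,\,(1+\tau)|x|-\tau\big),\qquad
(y,\tau)\mapsto\big(\bar y,\,\tau-(1+\tau)|y|\big).
\]
Together these maps give a continuous bijection from the compact space $Q$ onto
\[
\{(w,t): |t|\leq1,\ |w|\leq\rho(t)\},\qquad
\rho(t)=\min\Big\{r,\ \tfrac12\big(|t|+\sqrt{t^2+4\delta}\big)\Big\}.
\]
The function $\rho$ is positive and even, and $\rho(\pm1)=r$. It remains to
multiply $w$ by $r/\rho(t)$.
\end{proof}

\subsection{Construction of the cobordism}

\begin{definition}
Let $Y$ be a compact oriented smooth $n$-manifold. A smooth function $h:Y\to\C$
has \emph{double crossings} if near each of its zeros $h=x$ or $h=xy$, where $x$,
respectively $(x,y)$, is a submersion to $\C$, respectively $\C^2$, both on $Y$
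and on $\partial Y$.
\end{definition}

Near a zero, $Y$ is then a product $U\times\Delta$ or $U\times\Delta^2$, where
$U$ is a manifold with boundary. By compactness, every small $\delta\neq0$ is a
regular value of $h$ and of $h|_{\partial Y}$. Separating the two sheets at the
double points of $h^{-1}(0)$ gives a compact manifold $N$ with a map
$\nu:N\to h^{-1}(0)$, which we call the \emph{normalization}. We orient the
regular parts of the level sets of $h$ as preimages. This also orients $N$,
because $xy$ and $x$ induce the same coorientation on $\{x=0,\ y\neq0\}$. For
small $\delta>0$ define
\[
W(Y,h)=\big([-1,0]\times N\big)\cup h^{-1}([0,\delta]),
\]
where $(0,q)$ is identified with $\nu(q)$.

\begin{proposition}\label{prop:cob}
The space $W(Y,h)$ is a compact oriented topological $(n-1)$-manifold, with
\[
\partial W(Y,h)=h^{-1}(\delta)\ \cup\ -W(\partial Y,h)\ \cup\ -N .
\]
In particular, if $n=6$, then
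\begin{equation}\label{eq:key}
\sigma\big(h^{-1}(\delta)\big)=\sigma(N)+\sigma\big(W(\partial Y,h)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau:W(Y,h)\to[-1,\delta]$ be the first coordinate on $[-1,0]\times N$, and
$h$ elsewhere. Away from the double points of $h^{-1}(0)$, the space is locally a
product $I\times L$, where $\tau$ is the coordinate on the interval $I$ and $L$
is open in a level set. We give it the product orientation. Near a double point
it is the product of $U$ with a neighborhood of the origin in $Q$, hence it is
$U\times\R^3$ by Lemma \ref{lem:model}. The double points form $U\times\{0\}$,
which has codimension three, so the orientation extends across them.

These charts show that the boundary consists of the levels $\tau=\delta$ and
$\tau=-1$ and of the part over $\partial Y$. The signs come from
$\partial(I\times L)=\partial I\times L-I\times\partial L$. The three parts meet
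along entire boundary components, so \ref{S1} and \ref{S2} give \eqref{eq:key}.
\end{proof}

\subsection{The cobordism over the Milnor sphere}
The restriction of $g$ to $\Sbb^5$ has double crossings, and the normalization of
its zero set is $\partial\Bfr$.

\begin{proposition}\label{prop:X}
For small $\delta$ we have $\sigma\big(W(\Sbb^5,g)\big)=\sigma(X)$.
\end{proposition}

\begin{proof}
Glue $\Bfr$ to $W(\Sbb^5,g)$ along the level $\tau=-1$. By \ref{S1}, the
resulting oriented manifold $X'$ has the same signature as $W(\Sbb^5,g)$.

The part of $W(\Sbb^5,g)$ over $\Tube$ is a bundle with fiber $Q$. By Lemma
\ref{lem:model} it is $Z$, attached to $\Bfr$ by \eqref{eq:glue}. Thus
$X\subset X'$. Zero is a regular value of $g$ on the closure of
$\Sbb^5\setminus\Tube$ and on its boundary, whose corners lie in $\{|g|=r^2\}$.
By Ehresmann's theorem, the remaining part of $W(\Sbb^5,g)$ is therefore
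$[-1,\delta]\times E$. It meets $X$ in
$(\{-1\}\times E)\cup([-1,\delta]\times\partial E)$ and deformation retracts onto
this set. So $X$ is a deformation retract of $X'$ of the same dimension, and the
two manifolds have the same intersection form.
\end{proof}

In particular, $\sigma(X)$ may be computed with any coordinates as in Lemma
\ref{lem:tube}.

\subsection{The cross-cap and the triple point}\label{ss:local}
The core $\Gamma=\{w=0\}$ of $Z$ has an annulus over each untwisted circle and a
M\"obius band over each twisted one. Since
\[
H_2(X)\cong H_2(X,\Bfr)\cong H_2(\Gamma,\partial\Gamma),
\]
the group $H_2(X)$ is free, with one generator for each untwisted circle. Let
$D,D'\subset\Bfr$ be the two branches of the double point curve whose boundaries
lie over such a circle. With their complex orientations, $\partial D$ and
$\partial D'$ go around the circle in the same direction. So the generator is
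\begin{equation}\label{eq:cycle}
\Ccal=D-D'+(\text{annulus}).
\end{equation}

\begin{lemma}\label{lem:cc}
For the cross-cap, $\sigma(F_f)=-1$ and $\sigma(X)=0$.
\end{lemma}

\begin{proof}
For $f(u,v)=(u,v^2,uv)$ the only circle is twisted, so $H_2(X)=0$.

Let $V=\{z^2-x^2y=1\}\subset\C^3$. The map
$(x,y,z)\mapsto(\lambda x,\lambda^2y,\lambda^2z)$, with $\lambda=\delta^{-1/4}$,
identifies $F_f$ with the part of $V$ inside an ellipsoid. As $\delta$ decreases
to $0$, these ellipsoids grow to infinity and stay transverse to $V$. So $V$ is
$F_f$ with an open collar added, and we may compute on $V$.

Near the two lines $\{x=0,\ z=\pm1\}$, the functions $x,y$ are holomorphic
coordinates on $V$. The complement of the lines is $\C^*\times\C$, with
coordinates $x,z$. The homology sequence of the pair, with the Thom isomorphism,
reads
\[
0\to H_2(V)\to\Z^2\to H_1(\C^*\times\C)=\Z .
\]
The last map is onto, since a meridian of either line generates the target.
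Hence $H_2(V)\cong\Z$. For $c>0$ consider the isotopic spheres
\[
\Sigma_c=\{y=-c\bar x^2,\ z\in\R,\ z^2+c|x|^4=1\}\subset V .
\]
The spheres $\Sigma_1$ and $\Sigma_2$ meet only at $(0,0,\pm1)$. Near either
point they are the graphs $y=-\bar x^2$ and $y=-2\bar x^2$, oriented alike. The
difference $\bar x^2$ has local degree $-2$. Therefore
$\Sigma_1\cdot\Sigma_2=-4$, and the form on $H_2(V)$ is negative definite.
\end{proof}

\begin{lemma}\label{lem:triple}
For the triple point, $\sigma(F_f)=0$ and $\sigma(X)=-1$.
\end{lemma}

\begin{proof}
Write $g=z_1z_2z_3$, with indices modulo $3$. On $F_f$ the arguments of the $z_i$
range over a $2$-torus and, independently, the numbers $\log|z_i|$ range over a
convex disc. So $F_f\cong\Sbb^1\times\Sbb^1\times B^2$, whose intersection form
is zero.

The source $\Bfr$ is the disjoint union of the balls $B_i=B\cap\{z_i=0\}$. The
$z_i$-axis gives an untwisted circle, discs $D_i\subset B_{i-1}$ and
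$D_i'\subset B_{i+1}$, and a cycle $\Ccal_i$ as in \eqref{eq:cycle}. The cycles
$\Ccal_i$ and $\Ccal_{i+1}$ meet only at the center of $B_{i-1}$, so
\[
\Ccal_i\cdot\Ccal_{i+1}=D_i\cdot(-D'_{i+1})=-1 .
\]
Along the $i$-th circle use the coordinates $\arg z_i$, $x=z_iz_{i+1}$ and
$y=z_{i-1}$. For small $c>0$, push $D_i$ to $\{z_{i+1}=c\bar z_i\}$ and $D_i'$ to
$\{z_{i-1}=c\}$. On the boundaries of the new discs $x$, respectively $y$, is a
positive constant. By \eqref{eq:glue} they are joined in $Z$ by an annulus on
which $w$ is real and positive. The resulting copy of $\Ccal_i$ meets $\Ccal_i$
only at the zero of $c\bar z_i$, which has degree $-1$. So all nine entries of
the intersection matrix are $-1$, and its eigenvalues are $-3,0,0$.
\end{proof}

\section{Main theorem}\label{s:main}

\begin{theorem}\label{thm:main}
For every finitely determined germ $f:(\C^2,S)\to(\C^3,0)$, with $X$ as in
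Section \ref{ss:X},
\[
\sigma(F_f)=\sigma(X)+T(f)-C(f).
\]
\end{theorem}

\begin{proof}
Take an unfolding $(f_s,s)$ as in Section \ref{ss:germs}, and let
$G(q,s)=g_s(q)$ be a reduced equation of its image. Over a general point of its
image $f_s$ is an embedding, so $g_s$ is a reduced equation of that image. We may
assume that $g_0=g$ and that $G$ is defined near $B\times\{0\}$. We choose $s>0$
small, and then $\delta>0$ much smaller.

\smallskip
\emph{Step 1: passing from $f$ to $f_s$.}
Each immersed sheet of $f$ extends to a sheet of the unfolding. Hence, near a
zero of $G$ in $\Sbb^5\times\{0\}$, we have $G=x$ or $G=xy$, where $x$,
respectively $(x,y)$, is a submersion on every slice $\Sbb^5\times\{s'\}$. By
compactness $G$ has double crossings on $\Sbb^5\times[0,s]$. For the same reason
there is an $\eta>0$, independent of $s$, such that every $a\in\C$ with
$0<|a|\leq\eta$ is a regular value of $g_{s'}|_{\Sbb^5}$ for $0\leq s'\leq s$.

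Apply \eqref{eq:key} to $G$ on $\Sbb^5\times[0,s]$. The level set and the
normalization both fiber over $[0,s]$. They are thus cylinders over closed
$3$-manifolds, and have signature zero. With Proposition \ref{prop:X} we obtain
\begin{equation}\label{eq:outer}
\sigma\big(W(\Sbb^5,g_s)\big)=\sigma\big(W(\Sbb^5,g)\big)=\sigma(X).
\end{equation}

Next, $F=g_s^{-1}(\delta)\cap B$ is diffeomorphic to $F_f$ as an oriented
manifold. Indeed, we may take $\eta$ so small that $g^{-1}(\eta)\cap B$ is the
Milnor fiber, and for small $s$ this is isotopic to $g_s^{-1}(\eta)\cap B$. The
holomorphic function $g_s$ has finitely many critical values on $B$. Join $\eta$
to $\delta$ by a path in $\{0<|a|\leq\eta\}$ that avoids them, and apply
Ehresmann's theorem.

\smallskip
\emph{Step 2: localization.}
Around the cross-caps and triple values $p$ of $f_s$, choose small disjoint balls
$B_p$ in the interior of $B$, round in coordinates in which $g_s$ has the form
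\eqref{eq:forms}. Then $F_p=F\cap B_p$ is the Milnor fiber of the cross-cap or of
the triple point. Let $X_p$ be the manifold $X$ of that germ.

Let $Y$ be $B$ with the interiors of the $B_p$ removed. The function $g_s$ has
double crossings on $Y$. Its normalization $N=f_s^{-1}(Y)$ is obtained from
$f_s^{-1}(B)\cong\Bfr$ by removing disjoint $4$-balls, so $H_2(N)=0$. Now
\eqref{eq:key}, \eqref{eq:outer} and Proposition \ref{prop:X} at each $p$ give
\[
\sigma(F\cap Y)=\sigma\big(W(\Sbb^5,g_s)\big)
-\sum_p\sigma\big(W(\partial B_p,g_s)\big)=\sigma(X)-\sum_p\sigma(X_p).
\]
Gluing back the $F_p$ and using \ref{S1}, we get
\[
\sigma(F_f)=\sigma(X)+\sum_p\big(\sigma(F_p)-\sigma(X_p)\big).
\]
By Lemmas \ref{lem:cc} and \ref{lem:triple}, each of the $C(f)$ cross-caps
contributes $-1$ to the sum, and each of the $T(f)$ triple values contributes
$+1$.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Evaluating the formula}
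Let $\Ccal_i$ be the cycles \eqref{eq:cycle} of a germ $f$, with branches $D_i$
and $D_i'$. Pushing the annulus of $\Ccal_i$ to $\{w=r\}$ gives parallels of the
knots $\partial D_i$ and $\partial D_i'$. Let $a_i$ and $a_i'$ be their linking
numbers with these knots. Intersection numbers in a ball equal linking numbers on
its boundary, so for $i\neq j$
\begin{equation}\label{eq:matrix}
\Ccal_i\cdot\Ccal_j=(D_i-D_i')\cdot(D_j-D_j'),\qquad
\Ccal_i\cdot\Ccal_i=a_i+a_i'-2\,D_i\cdot D_i',
\end{equation}
where the products on the right are intersection multiplicities of plane curves.
Let $m,m'$ be the meridians and $l,l'$ the Seifert longitudes of the two knots.
The gluing takes $m$ to $-m'$ and $l+a_im$ to $l'+a_i'm'$, hence $l$ to
$l'+(a_i+a_i')m'$. Thus $a_i+a_i'$ is the gluing coefficient called the
\emph{vertical index} in \cite{NP18,GP}.

\begin{remark}
In \cite[Section 3.3]{GP} the two branches are counted with the same sign, which
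gives plus signs throughout \eqref{eq:matrix}. As explained before
\eqref{eq:cycle}, opposite signs are needed to obtain a cycle. This does not
affect the statement of Theorem \ref{th:intro}, but it can change the value
computed for $\sigma(X)$. The intersection numbers found in Lemmas \ref{lem:cc}
and \ref{lem:triple} also differ from those stated in \cite[Section 5]{GP},
although the signatures agree.
\end{remark}

\subsection{A family with triple points}

\begin{example}[The family $H_k$]
Let $f(u,v)=(u,\,uv+v^{3k-1},\,v^3)$ with $k\geq2$. According to the data
collected in \cite[Section 5.2]{GP}, we have $C(f)=2$ and $T(f)=k-1$, and there
is a single circle. It is untwisted, with $D\cdot D'=3k-2$ and vertical index
$-3k-1$. By \eqref{eq:matrix}, $\Ccal\cdot\Ccal=3-9k<0$. Hence $\sigma(X)=-1$ and
\[
\sigma(F_f)=-1+(k-1)-2=k-4 .
\]
This replaces the value $k$ in \cite[Table 1]{GP}.
\end{example}

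\end{document}
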